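\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{How dispersed must delays be to perfectly stabilize a dynamical network?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A neural network with gamma distributed delays is known to be stable for every inhibitory gain and every mean delay once the coefficient of variation $c$ of the delays reaches unity.
We determine the exact threshold among all delay distributions.
For first-order neurons it is $c=1/\sqrt2$, attained only by the triangular distribution.
For elements with finite-dimensional linear dynamics, it is an explicit function of their largest phase lag.
For first-order neurons we also obtain the exact threshold at each fixed mean delay and, for $c<1/\sqrt2$, the largest tolerable gain to within two.
\end{abstract}

\maketitle

Inhibition that arrives late can drive a population of neurons into oscillation.
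Real signals travel along pathways of many different lengths, and this spread weakens the oscillation.
How much spread is needed to exclude it altogether?

The stabilizing role of dispersion has been studied in regulator models~\cite{anderson}, in coupled oscillators~\cite{atay}, and through the moments of the delays~\cite{moments}.
For a scalar equation, a single delay is the least stable distribution with a given mean~\cite{crauste}.
At the other extreme, Omi and Shinomoto~\cite{omi} found that a network with gamma distributed delays is linearly stable for all inhibitory gains and mean delays exactly when the standard deviation is at least the mean.
They asked what causes this perfect stability, and whether it depends on the dynamics of the individual elements.

Kernels with a nonnegative cosine transform, such as the triangular one, are a classical source of stability~\cite{levin,staffans}.
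The closest result to ours is that of Koh and Jhe~\cite{koh}, who proved, in a study of correlation times, that such densities have a coefficient of variation of at least $1/\sqrt2$, with equality only for the triangle.
That does not settle the stability problem, because a perfectly stabilizing distribution may have a cosine transform that changes sign.

Here we solve the problem over all distributions.
We find the least dispersion compatible with perfect stability, identify the distribution that attains it, and show that the elements enter through a single number.


We consider the macroscopic equation of Ref.~\cite{omi},
\begin{equation}
\tau\frac{dX}{dt}=-X+F\bigl(W\langle X(t-s)\rangle+S\bigr),
\label{eq:model}
\end{equation}
where $F$ is a nondecreasing response function and $W<0$.
The brackets average over the delay $s\ge0$, whose probability distribution $g$ may contain atoms.
We assume $T=\langle s\rangle>0$ and $\langle s^2\rangle<\infty$, and write
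\[
c^2=\langle s^2\rangle/T^2-1,\qquad G(z)=\langle e^{-zs}\rangle .
\]

In Eq.~(\ref{eq:model}), $X$ is obtained by passing $F$ through the filter $H(z)=1/(1+\tau z)$, which we call the first-order element.
More generally, we allow any real rational $H$ with poles in ${\rm Re}\,z<0$, $H(0)=1$ and $H(\infty)=0$.
The characteristic equation of the stationary state is
\begin{equation}
1+bH(z)G(z)=0,
\label{eq:char}
\end{equation}
with the gain $b=|W|F'$.
The state is called stable if there is no root with ${\rm Re}\,z\ge0$.
By the argument principle, it is stable for all $b>0$ if and only if
\begin{equation}
H(i\omega)G(i\omega)\notin(-\infty,0)\quad\mbox{for all }\omega>0.
\label{eq:nyq}
\end{equation}
We call $g$ \emph{perfectly stabilizing} if this remains true under every rescaling of the delays, that is, for every $T$.

We assume that $H(i\omega)$ avoids $(-\infty,0]$, so that the network without delay is stable for all gains.
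The phase lag $\phi(\omega)=-\arg H(i\omega)\in(-\pi,\pi)$ is then continuous, and we put
\[
\Phi=\sup_{\omega>0}\phi(\omega).
\]
At high frequency the lag tends to $\pi(d/2+n_+)$, where $d\ge1$ is the relative degree of $H$ and $n_+$ counts its zeros in the right half-plane.
Hence $\pi/2\le\Phi\le\pi$.
We prove three statements.

(i) If $\Phi=\pi$, no distribution is perfectly stabilizing.
If $\Phi<\pi$, every perfectly stabilizing distribution has $c\ge c_*$, where
\begin{equation}
\frac{c_*^2}{1+c_*^2}=\sum_{k=1}^\infty\frac{2}{[(k+\frac12)\pi-\Phi]^2}.
\label{eq:main}
\end{equation}
Every $c>c_*$ is realized by a perfectly stabilizing distribution.
The value $c_*$ itself is realized if and only if $\phi(\omega)<\Phi$ for all $\omega>0$, and then only by rescalings of
\begin{equation}
g_\kappa(s)\propto(2-s)\sin^{\kappa-1}\frac{\pi s}{2},\qquad 0<s<2,
\label{eq:opt}
\end{equation}
with $\kappa=2(1-\Phi/\pi)$.
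For the first-order element, $\Phi=\pi/2$, $c_*=1/\sqrt2$, and $g_1$ is the triangle.

(ii) For the first-order element with $\eta=T/\tau$ fixed, stability for all gains requires
\begin{equation}
1+c^2\ge r(\eta)\equiv\frac{2}{\eta^2}\max_{x>0}\bigl[(1+\eta)x\arctan x-x^2\bigr].
\label{eq:fixed}
\end{equation}
Every $c$ with $1+c^2>r(\eta)$ is realized by a distribution that has this mean and is stable for all gains.
The function $r$ tends to $3/2$ as $\eta\to0$ and to $\pi^2/8$ as $\eta\to\infty$.

(iii) For the first-order element, let $b_c(g)$ be the largest number such that the state is stable for all $b<b_c$ and all $T$.
Let $c<1/\sqrt2$ and $Q=3/(1-2c^2)$.
Over all distributions with coefficient of variation at most $c$,
\begin{equation}
\lfloor Q\rfloor-2\le\sup_g b_c(g)\le Q-1.
\label{eq:gain}
\end{equation}


Before proving these, we show that stability does not force ${\rm Re}\,G(i\omega)\ge0$.
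For the first-order element, $g$ is perfectly stabilizing exactly when $G(i\omega)$, $\omega>0$, avoids the open third quadrant.
Take $g\propto\frac18\delta(s)+e^{-s}(1-\sin\Omega s)$ with large $\Omega$.
Up to normalization,
\[
G(i\omega)=\frac18+\frac1{1+i\omega}+\frac{i/2}{1+i(\omega-\Omega)}+O(\Omega^{-1}).
\]
The real part is positive for $\omega\le\Omega/2$.
For larger $\omega$ the curve follows the circle of radius $1/4$ about $1/8+i/4$.
This circle stays away from the third quadrant, yet it reaches the real part $-1/8$.
We therefore cannot test $G$ at frequencies fixed in advance, and will adapt the frequencies to the distribution.


We begin with an identity for the second moment.
Quadrature at the zeros of an entire function is a familiar tool in extremal problems for positive definite functions~\cite{git}.
The version below allows the nodes to move.

For $0<t_1<\dots<t_n$ put $P_t(z)=\prod_{k=1}^n(1+z^2/t_k^2)$.
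By partial fractions, $1/[z^3P_t(z)]$ is the Laplace transform of
\begin{align}
D(y)&=\frac{y^2}{2}-\sum_k\frac1{t_k^2}-\sum_k(-1)^kw_k\cos t_ky,
\label{eq:D}\\
w_k&=t_k^{-2}\prod_{j\ne k}|1-t_k^2/t_j^2|^{-1}>0.\nonumber
\end{align}
We regard $D$ as an even function on the whole line.
Choose a unit of time, put $Y=1-s$, and define
\[
A(\omega)+iB(\omega)=\langle e^{i\omega Y}\rangle=e^{i\omega}G(i\omega).
\]
Averaging Eq.~(\ref{eq:D}) gives
\begin{equation}
\frac{\langle Y^2\rangle}{2}=\sum_k\frac1{t_k^2}+\sum_kw_k(-1)^kA(t_k)+\langle D(Y)\rangle .
\label{eq:id}
\end{equation}
We seek nodes for which the last two terms are nonnegative.

Two formulas control the sign of $D$.
First, write $P_\pi$ for the product with nodes $\pi,2\pi,\dots,n\pi$.
Then $1/(zP_\pi)$ is the transform of
\begin{equation}
4^n\binom{2n}{n}^{-1}\sin^{2n}\frac{\pi y}{2}\ge0 .
\label{eq:sin}
\end{equation}
This function has mean one over a period, and on $[0,2]$ it tends to $2\delta(y-1)$ as $n\to\infty$.

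Second, for another set of nodes $\rho_1<\dots<\rho_n$,
\begin{align}
\frac{P_\rho(z)}{P_t(z)}&=q_0+\sum_{k=1}^n\frac{q_k}{1+z^2/t_k^2},\label{eq:ratio}\\
q_k&=\Bigl(1-\frac{t_k^2}{\rho_k^2}\Bigr)\prod_{j\ne k}\frac{1-t_k^2/\rho_j^2}{1-t_k^2/t_j^2},\nonumber
\end{align}
where $q_0=\prod_kt_k^2/\rho_k^2$ and $q_0+q_1+\dots+q_n=1$.
Thus $P_\rho/(zP_t)$ is the transform of
\begin{equation}
q_0+\sum_{k=1}^nq_k(1-\cos t_ky).
\label{eq:inv}
\end{equation}
If $t_1\le\rho_1\le t_2\le\dots\le t_n\le\rho_n$, all $q_k$ are nonnegative, and so is this function.
If instead $\rho_1<t_1<\rho_2<\dots<\rho_n<t_n$, then $q_k<0$ for $k\ge1$, and the function is at least $2-q_0$.


We now prove the lower bound in (i).
Put $\alpha=\pi-\Phi$.
The lag $\phi$ takes every value in $(0,\Phi)$, and rescaling the delays pairs any frequency of $G$ with any frequency of $H$.
By Eq.~(\ref{eq:nyq}), a perfectly stabilizing distribution therefore never has $G(i\omega)=|G|e^{-i\theta}\ne0$ with $\omega>0$ and $\alpha<\theta<\pi$.
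For $\alpha=0$ this contradicts $G(i\omega)=1-i\omega T+o(\omega)$, which settles the case $\Phi=\pi$.

For $0<\alpha\le\pi/2$ define real functions $U$ and $V$ by
\begin{equation}
V(\omega)+iU(\omega)=e^{i\alpha}G(i\omega).
\label{eq:UV}
\end{equation}
The quadrant $U<0<V$ lies in the forbidden sector, so for $\omega>0$,
\begin{equation}
U(\omega)<0\quad\Longrightarrow\quad V(\omega)\le0.
\label{eq:cond}
\end{equation}
Define reference frequencies $a_k$, $k\ge0$, by
\begin{equation}
a_k-\alpha=(k-\tfrac12)\pi .
\label{eq:ak}
\end{equation}
As $\omega$ runs from $a_{k-1}$ to $a_k$, the angle $\xi=\omega-\alpha-(k-\frac32)\pi$ runs from $0$ to $\pi$, and
\begin{equation}
\begin{aligned}
(-1)^kA&=-V\sin\xi-U\cos\xi,\\
(-1)^kB&=V\cos\xi-U\sin\xi .
\end{aligned}
\label{eq:AB}
\end{equation}

For each $k\ge1$ there is a positive $t_k$ with
\begin{equation}
a_{k-1}<t_k\le a_k,\qquad(-1)^kA(t_k)\ge0.
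\label{eq:nodes}
\end{equation}
There are three cases.
If $U(a_k)\ge0$, take $t_k=a_k$.
If $U(a_k)<0$ and $U$ vanishes somewhere in $(a_{k-1},a_k)$, take the last such zero, where $V\le0$ by Eq.~(\ref{eq:cond}) and continuity.
If $U<0$ throughout $(a_{k-1},a_k]$, take the point $\xi=\pi/2$.
For $k=1$ the third case cannot occur and the last zero is positive, because $a_0\le0$ and $U(0)=\sin\alpha>0$.

With these nodes, and with $P_a$ built from $a_1,\dots,a_n$, we factorize
\begin{equation}
\frac1{z^3P_t}=\frac{P_a}{zP_t}\cdot\frac{P_\pi}{zP_a}\cdot\frac1{zP_\pi}.
\label{eq:factor}
\end{equation}
Since $t_k\le a_k<t_{k+1}$ and $a_k\le k\pi<a_{k+1}$, each factor is the transform of a nonnegative function.
Their convolution $D$ is therefore nonnegative.
Letting $n\to\infty$ in Eq.~(\ref{eq:id}), we obtain
\begin{equation}
\langle Y^2\rangle\ge2\sum_{k=1}^\infty a_k^{-2}.
\label{eq:bound}
\end{equation}
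The unit of time is still free, and we choose it so that $\langle s^2\rangle=\langle s\rangle$.
Then $\langle s\rangle=1/(1+c^2)$, and
\begin{equation}
\langle Y^2\rangle=\langle Y\rangle=\frac{c^2}{1+c^2}.
\label{eq:unit}
\end{equation}
As $a_k=(k+\frac12)\pi-\Phi$, this proves $c\ge c_*$.
Only Eq.~(\ref{eq:cond}) has been used.


Next we show that the bound is sharp.
Put $\kappa=2\alpha/\pi\le1$ and $\lambda=(1+\kappa)/2$.
Let $f(y)$ be the probability density on $(-1,1)$ proportional to $\cos^{\kappa-1}(\pi y/2)$.
Its Fourier transform is a classical beta integral~\cite{dlmf},
\[
A_*(\omega)=\frac{\Gamma(\lambda)^2}{\Gamma(\lambda+\frac\omega\pi)\Gamma(\lambda-\frac\omega\pi)}
=\prod_{k\ge1}\Bigl(1-\frac{\omega^2}{a_k^2}\Bigr).
\]
The reflection formula turns this into
\begin{equation}
A_*(\omega)=\frac{\Gamma(\lambda)^2}{\pi}\cos(\omega-\alpha)\,J(\omega),
\label{eq:refl}
\end{equation}
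where $J(\omega)=\Gamma(1-\lambda+\frac\omega\pi)/\Gamma(\lambda+\frac\omega\pi)$.
The function $J$ decreases for $\omega>0$, because $0\le1-\lambda<\lambda$ and $\Gamma'/\Gamma$ is increasing.

Under the distribution (\ref{eq:opt}), $Y$ has the density $(1+y)f(y)$.
Hence $A=A_*$ and $B=-A_*'$, so that $\langle Y\rangle=\langle Y^2\rangle=2\sum_{k\ge1}a_k^{-2}$ and $c=c_*$.
Moreover, $V+iU=e^{-i(\omega-\alpha)}(A_*-iA_*')$ gives
\[
U(\omega)=-\frac{\Gamma(\lambda)^2}{\pi}\cos^2(\omega-\alpha)\,J'(\omega)\ge0 .
\]
From $\cot u<1/u$ on $(0,\pi)$ we find $g_\kappa'/g_\kappa\le-\kappa/(2-s)$.
The density is thus strictly decreasing, which implies ${\rm Im}\,G(i\omega)<0$ for all $\omega>0$.
Together with $U\ge0$, this places the lag $\theta$ of $G$ in $(0,\alpha]$, with $\theta=\alpha$ at each $a_k$, $k\ge1$.

If $\phi(\omega)<\Phi$ everywhere, the total lag $\phi+\theta$ lies in $(-\pi,\pi)$ under every rescaling, and $g_\kappa$ is perfectly stabilizing.
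If $\Phi$ is attained, a suitable rescaling makes the total lag equal to $\pi$, and $g_\kappa$ is not.
In either case $g_{\kappa'}$ is perfectly stabilizing for $0<\kappa'<\kappa$.
Its coefficient of variation takes every value above $c_*$, because the sum in Eq.~(\ref{eq:main}) increases continuously to one as $\Phi\to\pi$.


Can any other distribution reach the threshold?
Suppose that Eq.~(\ref{eq:cond}) holds with $c=c_*$, in the unit of Eq.~(\ref{eq:unit}).
By Eq.~(\ref{eq:id}), the three nonnegative quantities
\[
\sum_{k\le n}(t_k^{-2}-a_k^{-2}),\quad\sum_{k\le n}w_k(-1)^kA(t_k),\quad\langle D(Y)\rangle
\]
add up to $\sum_{k>n}a_k^{-2}$, which tends to zero.
Each $w_k$ increases with $n$, so $t_k=a_k$ and $A(a_k)=0$ for all $k\ge1$.

The first factor in Eq.~(\ref{eq:factor}) is now $1/z$.
The inverse transform of the second is at least $q(1-\cos a_1y)$, with $q>0$ independent of $n$.
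Indeed, it equals one if $\alpha=\pi/2$, and otherwise $q_1\ge1-a_1^2/\pi^2$ in Eq.~(\ref{eq:inv}).
The concentration of the function (\ref{eq:sin}) at $y=1$ then gives $\liminf_nD(y)>0$ for $|y|>1$.
By Fatou's lemma, $|Y|\le1$ with probability one.

Consequently $A$ and $B$ are entire and bounded by $e^{|{\rm Im}\,\omega|}$.
On the circles $|\omega|=a_k+\pi/2$, Eq.~(\ref{eq:refl}), Stirling's formula and the evenness of $A_*$ give
\begin{equation}
|A_*(\omega)|\ge{\rm const}\times|\omega|^{-\kappa}e^{|{\rm Im}\,\omega|}.
\label{eq:circ}
\end{equation}
The even entire function $A/A_*$ thus grows at most linearly, and so $A=A_*$.
In particular, $Y$ has a density.

Put $Z=B+A'$.
This function is odd, it is $o(e^{|{\rm Im}\,\omega|})$ by the Riemann--Lebesgue lemma, and $Z'(0)=0$ by Eq.~(\ref{eq:unit}).
Integrating $Z/(\omega^2A)$ over the same circles yields
\begin{equation}
\sum_{k\ge1}\frac{Z(a_k)}{a_k^2A'(a_k)}=0.
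\label{eq:res}
\end{equation}
At $a_k$ we have $U=0$, and Eq.~(\ref{eq:AB}) gives $(-1)^kA'=V+U'$ and $(-1)^kZ=U'$.
Here $V+U'=(-1)^kA_*'(a_k)>0$.
If $U'$ were negative, $V$ would be positive and Eq.~(\ref{eq:cond}) would fail just above $a_k$.
All terms of Eq.~(\ref{eq:res}) are therefore nonnegative, and so all vanish.
Then $Z/A$ is entire, odd and $o(|\omega|)$, hence zero.
This gives $B=-A_*'$ and $g=g_\kappa$, which completes the proof of (i).


Next we turn to (ii), where the delays may no longer be rescaled relative to $\tau$.
Fix $x>0$, put $a_0=\arctan x$, and choose the unit of time so that $\tau=1/(a_0x)$.
In Eqs.~(\ref{eq:UV}), (\ref{eq:ak}) and (\ref{eq:AB}) replace the constant $\alpha$ by
\[
\alpha(\omega)=\pi-\arctan\omega\tau .
\]
The solution of Eq.~(\ref{eq:ak}) for $k=0$ is the $a_0$ just defined, and $k\pi<a_k<(k+\frac12)\pi$.
The $a_k$ are the eigenfrequencies of the self-adjoint problem $v''=-\omega^2v$, $v'(0)=0$, $v(1)+\tau v'(1)=0$.
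Hence
\[
N(z)\equiv\cosh z+\tau z\sinh z=\prod_{k\ge0}(1+z^2/a_k^2).
\]
We will use
\begin{equation}
\sum_{k\ge0}a_k^{-2}=\tfrac12+\tau,\qquad|N'(ia_k)|\ge\sqrt{1+\tau^2a_k^2}.
\label{eq:N}
\end{equation}

Condition (\ref{eq:nyq}) now says that $V\le0$ at every positive zero of $U$.
The first two cases in the choice of the nodes (\ref{eq:nodes}) are therefore unchanged.
In the third case a point just above $a_{k-1}$ serves, unless $a_{k-1}$ is an endpoint of a component of the open set $\{U<0\}$.
In the variable $\omega\tau$ these endpoints form a countable set independent of $x$, whereas each $a_k\tau$ is strictly monotone in $x$.
The exception thus concerns only countably many $x$, which we discard.

It suffices to prove Eq.~(\ref{eq:bound}) again.
By Eq.~(\ref{eq:N}), it reads $\langle s^2\rangle\ge2(T+\tau)-2/a_0^2$, or, after division by $\tau^2$,
\begin{equation}
\eta^2(1+c^2)\ge2\bigl[(1+\eta)x\arctan x-x^2\bigr].
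\label{eq:x}
\end{equation}
Continuity then restores the discarded values of $x$.

If $x\le2a_0$, the factorization (\ref{eq:factor}) still works.
Its middle factor now has the second kind of interlacing, with
\[
q_0\le\lim_{z\to+\infty}\frac{(1+z^2/a_0^2)\sinh z}{zN(z)}=\frac{x}{a_0}\le2 .
\]
Its inverse transform is at least $2-q_0\ge0$, so $D\ge0$ and Eq.~(\ref{eq:bound}) follows.

Suppose then that $x>2a_0$.
Since $(\tan a)/a$ increases and is below $2$ at $a=2/\sqrt3$, we have $a_0^2>4/3$ and $\tau<3/8$.
We use the infinite sequence of nodes $t_1,\dots,t_n,a_{n+1},a_{n+2},\dots$.
As nodes are appended, each weight increases to a finite limit.
For $k>n$, because $t_j\le a_j$, this limit is at most its value for the sequence $(a_j)_{j\ge1}$,
\[
w_k^*=\frac{2(a_k^2/a_0^2-1)}{a_k^3|N'(ia_k)|}=O(k^{-2}).
\]
Equations (\ref{eq:D}) and (\ref{eq:id}) therefore pass to the limit by dominated convergence.
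The nodes beyond the $n$th contribute at least $-\sum_{k>n}w_k^*$ to the middle sum in Eq.~(\ref{eq:id}), and this vanishes as $n\to\infty$.
It remains to prove $D\ge0$, where $D$ now has the transform
\[
\frac{(1+z^2/a_0^2)P_a(z)}{z^3P_t(z)}\cdot\frac1{N(z)} .
\]

By Eq.~(\ref{eq:ratio}), the first factor is the transform of $y^2/2+v(y)$, with
\[
v(y)=\frac{q_0}{a_0^2}+\sum_{k=1}^nq_k\Bigl(\frac1{a_0^2}-\frac1{t_k^2}\Bigr)(1-\cos t_ky).
\]
Since $t_k>a_0$, we have $0\le v\le2/a_0^2<3/2$.
The second factor expands as
\begin{equation}
\frac1{N(z)}=2\sum_{j\ge0}e^{-(2j+1)z}\frac{(\tau z-1)^j}{(\tau z+1)^{j+1}}.
\label{eq:exp}
\end{equation}
The $j$th fraction is the transform of $\ell_j(y/\tau)/\tau$, where $\ell_j(u)=e^{-u}L_j(2u)$ and $L_j$ is the Laguerre polynomial.
Let $\mu_j(u)$ be the integral of the negative part of $\ell_j$ over $[0,u]$, taken as zero for $u\le0$.
As $\ell_0>0$,
\begin{equation}
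D(y)\ge E(y)-3\sum_{j\ge1}\mu_j\Bigl(\frac{y-2j-1}{\tau}\Bigr).
\label{eq:DE}
\end{equation}
Here $E$ is the inverse transform of $1/(z^3N)$,
\[
E(y)=\sum_{j\ge0}\int_0^\infty\ell_j(u)\,(y-2j-1-\tau u)_+^2\,du ,
\]
and $(\cdot)_+$ denotes the positive part.

The function $E$ is also the limit of the functions (\ref{eq:D}) with nodes $a_0,a_1,\dots$.
The limiting weights are $2/[a_k^3|N'(ia_k)|]\le2a_k^{-2}$, so Eq.~(\ref{eq:N}) gives
\begin{equation}
E(y)\ge y^2/2-3(\tfrac12+\tau)\ge y^2/2-21/8 .
\label{eq:E}
\end{equation}
Since $a_0<\pi<a_1<2\pi<\cdots$, Eqs.~(\ref{eq:sin}) and (\ref{eq:inv}) show that these approximants have nonnegative derivatives on $y\ge0$.
Thus $E$ is nondecreasing there, with $E(0)=0$.
We check Eq.~(\ref{eq:DE}) on four ranges.

For $0\le y\le3$ the sum is zero and $D\ge E\ge0$.

For $3\le y\le3+\tau$, note that $\int_0^u\ell_1=(1+2u)e^{-u}-1$ is nonnegative for $u\le1$.
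Integration by parts shows that the term $j=1$ of $E$ is nonnegative.
Jensen's inequality for the term $j=0$ then gives $E(y)\ge(y-1-\tau)^2>2$.
On the other hand, $\mu_1(1)=2e^{-1/2}-3e^{-1}<1/8$, so $D>0$.

For $3+\tau\le y\le5$ we have $E(y)\ge E(3+\tau)\ge4$, while $\mu_1(\infty)=2e^{-1/2}<5/4$.
Again $D>0$.

For $y\ge5$ we use Carlson's inequality~\cite{carlson}, which states that $(\int|\ell|)^4\le\pi^2\int\ell^2\int u^2\ell^2$ on the half-line.
The Laguerre recurrence gives $\int\ell_j^2=1/2$ and $\int u^2\ell_j^2=(3j^2+3j+1)/4$.
Hence $\int|\ell_j|\le\sqrt{2j+1}$ for $j\ge1$.
Since $\int\ell_j=(-1)^j$, it follows that $\mu_j(\infty)\le(1+\sqrt{2j+1})/2\le j$ for $j\ge2$.
For $2m+1\le y\le2m+3$ with $m\ge2$, Eqs.~(\ref{eq:DE}) and (\ref{eq:E}) yield
\begin{align*}
D(y)&\ge\frac{(2m+1)^2}{2}-\frac{21}{8}-3\Bigl[\frac{m(m+1)}2+\frac14\Bigr]\\
&=\frac{m(m+1)}2-\frac{23}8>0 .
\end{align*}
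This proves Eq.~(\ref{eq:fixed}).

To see that it is sharp, we take any $x>0$ and use a convolution square of the kind introduced by Bohman~\cite{bohman}.
Let $\psi(y)=\cos a_0y$ on $[-1,1]$ and zero elsewhere, and put $R=\psi*\psi$.
As a convolution of symmetric unimodal functions, $R$ is nonincreasing on $[0,\infty)$, and it vanishes beyond $2$.
Define $g=-\Psi'$ through the tail probability
\[
\Psi(s)\propto\int_0^\infty e^{-u/\tau}R(s+u)\,du,\qquad\Psi(0)=1 .
\]
Then $\Psi+\tau g$ is a positive multiple of $R$, and
\begin{align*}
\sqrt{1+\omega^2\tau^2}\;U(\omega)&=\omega\int_0^\infty(\Psi+\tau g)\cos\omega s\,ds\\
&\propto\omega\,\bigl[N(i\omega)/(a_0^2-\omega^2)\bigr]^2\ge0 ,
\end{align*}
since the expression in square brackets is proportional to the Fourier transform of $\psi$.

It follows that $A(a_k)=0$ for $k\ge1$.
Also $|Y|\le1$, and on that interval the function $D$ with nodes $(a_k)_{k\ge1}$ vanishes, by Eq.~(\ref{eq:exp}).
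Thus Eq.~(\ref{eq:x}) is an equality for this $g$ and this $x$.
Because $U\ge0$, the proof above, with $t_k=a_k$, shows that the same $g$ satisfies Eq.~(\ref{eq:x}) for every other $x$ as well.
The chosen $x$ is therefore a maximizer, so $1+c^2=r(\eta)$ and
\[
1+\eta=\frac{2x}{\arctan x+x/(1+x^2)} .
\]
The right side tends to $1$ as $x\to0$ and diverges as $x\to\infty$, so every $\eta>0$ is reached.

This distribution is only marginal, since $U$ has zeros.
Take instead the one for the ratio $\eta/(1-p)$ and mix it with an atom of weight $p\in(0,1)$ at $s=0$.
The mixture has $T/\tau=\eta$ and $U>0$ for all $\omega>0$, so it is stable for all gains.
Its value of $1+c^2$ is $r\bigl(\eta/(1-p)\bigr)/(1-p)$, which takes every value above $r(\eta)$ as $p$ varies.
The two limits of $r$ follow by expanding $\arctan x$ for small and large $x$.
This completes the proof of (ii).


What gain can be tolerated below the threshold?
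If ${\rm Re}\,G(i\omega)<-1/b_c$ and ${\rm Im}\,G(i\omega)<0$ at some $\omega>0$, then Eq.~(\ref{eq:char}) has an imaginary root for $b=-1/{\rm Re}\,G<b_c$ and a suitable $T$.
This is excluded, so the distribution $(\delta+b_cg)/(1+b_c)$ satisfies Eq.~(\ref{eq:cond}) with $\alpha=\pi/2$.
Applying the bound $c_*^2=1/2$ to it gives
\[
(1+1/b_c)(1+c^2)\ge3/2,
\]
which is the upper bound in Eq.~(\ref{eq:gain}).
Koh and Jhe~\cite{koh} obtained the corresponding bound on the minimum of the cosine transform alone, which carries no information on the sign of ${\rm Im}\,G$.

For the lower bound we use Fej\'er's weights, which have also been used in delayed feedback control~\cite{fejer}.
Let $n=\lfloor Q\rfloor-1\ge2$, and give the delay $s=j$ the probability $2(n-j)/[n(n-1)]$ for $j=1,\dots,n-1$.
Then
\[
{\rm Re}\,G(i\omega)=\frac{1}{n(n-1)}\Bigl[\frac{\sin^2(n\omega/2)}{\sin^2(\omega/2)}-n\Bigr]\ge\frac{-1}{n-1}.
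\]
No root can cross the imaginary axis while $b<n-1$, whatever $T$ is, so $b_c\ge\lfloor Q\rfloor-2$.
The moments are $\langle s\rangle=(n+1)/3$ and $\langle s^2\rangle=n(n+1)/6$.
The coefficient of variation $c_n$ thus obeys $3/(1-2c_n^2)=n+1\le Q$, that is, $c_n\le c$.
This proves (iii).
For example, at $c^2=1/3$ the gamma distribution loses stability at $b=4$ when $T=3\tau$.
The weights above are stable for all $b<7$, and no distribution has $b_c>8$.


Finally, we confirm that the stability achieved is global, by the classical frequency argument of Popov and Staffans~\cite{popov,staffans}.
Let $F$ be bounded, nondecreasing and Lipschitz, let the history of $X$ be bounded and Lipschitz, and suppose that
\begin{equation}
{\rm Im}\,[H(i\omega)G(i\omega)]<0\quad\mbox{for all }\omega>0.
\label{eq:lag}
\end{equation}
This holds for the mixtures constructed in (ii), and for the perfectly stabilizing distributions constructed in (i) whenever $\phi(\omega)\ge0$ for all $\omega>0$.
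It also holds for the gamma distributions with $c\ge1$ in Eq.~(\ref{eq:model}), whose nonlinear stability was tested numerically in Ref.~\cite{omi}.

Let $u(t)$ be the argument of $F$, and let $u_0$ be the unique solution of $u_0=WF(u_0)+S$.
Put $m(t)=F(u(t))-F(u_0)$ for $t\ge0$ and $m=0$ for $t<0$.
Then $u-u_0=WK*m+\zeta$, where $K$ has the transform $HG$ and $\zeta\to0$ comes from the initial data.
For some $\gamma>0$ we have $|\dot\zeta|\le{\rm const}\times\langle e^{-\gamma(t-s)_+}\rangle$, which is integrable because $T<\infty$.
The input $u$ is bounded and Lipschitz, so $\int_0^tm\dot u\,dt'$ is bounded.
Parseval's identity then shows that
\[
\int_0^\infty-\omega\,{\rm Im}\,[H(i\omega)G(i\omega)]\,|\hat m_t(\omega)|^2\,d\omega
\]
is bounded in $t$, where $\hat m_t$ is the Fourier transform of $m$ restricted to $[0,t]$.

Let $\chi$ have a smooth Fourier transform with compact support away from zero.
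By Eq.~(\ref{eq:lag}), $\chi*m$ is square integrable, and being uniformly continuous it tends to zero.
Every locally uniform limit of late translates of $m$ is thus a bounded function with spectrum in $\{0\}$, hence a constant $m_\infty$.
It satisfies $m_\infty=F(u_0+Wm_\infty)-F(u_0)$, which forces $m_\infty=0$.
Therefore $X(t)\to F(u_0)$.


To summarize, the threshold $c=1$ found in Ref.~\cite{omi} is a property of the gamma family.
Among all distributions the threshold for Eq.~(\ref{eq:model}) is $1/\sqrt2$, and below it no shape, however irregular, is perfectly stabilizing.
If the mean delay is prescribed, the threshold is given by Eq.~(\ref{eq:fixed}), and it approaches $(\pi^2/8-1)^{1/2}\approx0.483$ for long delays.

Perfect stability does depend on the elements, but the threshold does so only through their largest phase lag.
At $\Phi=3\pi/4$, Eq.~(\ref{eq:main}) gives $c_*\approx1.03$, whereas a gamma distribution needs $c\ge\sqrt2$.
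An ordinary synaptic filter, $H=1/[(1+\tau z)(1+\tau_sz)]$, has $\Phi=\pi$ and rules out perfect stability altogether.
We have not decided whether equality in Eq.~(\ref{eq:fixed}) is compatible with strict stability, nor closed the remaining gap in Eq.~(\ref{eq:gain}).
It would also be of interest to know how far the global stability extends to elements whose internal dynamics are nonlinear.

\end{document}
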